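\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\mathrm d}\def\e{\mathrm e}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\bP{\mathbf P}\def\bE{\mathbf E}\def\one{\mathbf 1}\def\T{\mathsf T}
\def\dist{\operatorname{dist}}\def\spr{\operatorname{spr}}

\begin{document}

\begin{center}
{\large\bfseries Quasi-Stationary Distributions and Conditional Limits\\
of Multitype Branching Processes\\
in Markovian Random Environments}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
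\noindent\textit{Abstract:} We study Galton--Watson and continuous-state
branching processes with finitely many types, in a non-lattice random
environment modulated by a finite Markov chain. We show that the
quasi-stationary distributions form a one-parameter family and find the domain
of attraction of each. No moment of the environment is assumed beyond what the
existence of such a distribution requires. We also describe the conditional law
at large times for every initial distribution, including those for which it
does not converge. It is asymptotic to a mixture of quasi-stationary
distributions, and every mixture occurs as a limit point. The results apply to
multitype continuous-state processes in any non-zero Brownian environment, and
extend the theorems of P.-S.~Li for one type and stable branching.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:}
Primary 60J80; Secondary 60K37, 60B20.
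\end{quote}

\section{Introduction and main results}

\subsection{Background}

Let $P^0$ be the transition kernel of a population process killed at
extinction. A quasi-stationary distribution (QSD) with decay rate $\rho>0$ is a
probability measure $\nu$ satisfying $\nu P^0=\e^{-\rho}\nu$. An initial law
belongs to the domain of attraction of $\nu$ if the law of the process,
conditioned on survival, converges weakly to $\nu$. There may be many QSDs, so
three questions arise: what they are, which initial laws each one attracts,
and what happens to the remaining initial laws.

For a subcritical Galton--Watson process in a constant environment, a family
of QSDs was found by Seneta and Vere-Jones \cite{SVJ}. Its domains of
attraction are governed by regular variation \cite{RVJ}, and the full list of
QSDs is due to Maillard \cite{Mai}. Lambert \cite{Lam} treated continuous-state
processes, and Joffe and Spitzer \cite{JS} proved the multitype form of
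Yaglom's limit theorem. In a random environment, most work concerns a fixed
initial population and assumes moment conditions. We mention Geiger, Kersting
and Vatutin \cite{GKV} for one type, Vatutin and Wachtel \cite{VW} for strongly
subcritical multitype processes, and Grama, Lauvergnat and Le~Page \cite{GLP}
for survival probabilities in a finite Markovian environment. For attraction
results for diffusions, see \cite{MPS,Yam}.

The closest work is that of Li \cite{Li}, which builds on the Yaglom limit of
Li, Zheng and Zhou \cite{LZZ}. It answers the first two questions for the
stable continuous-state process with one type in a Brownian environment. The
QSDs form a family $(\nu_\kappa)_{0<\kappa\le\kappa_*}$. For $\kappa<\kappa_*$,
the law $\nu_\kappa$ attracts exactly the initial laws with logarithmic tail
exponent $\kappa$, while $\nu_{\kappa_*}$ attracts exactly those with all
moments of order below $\kappa_*$. The proof uses Kummer's equation, Brownian
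exponential functionals and the ordering of one-dimensional diffusion paths.

None of these tools is available when there are several types. We nevertheless
prove the same two statements for any finite number of types, general
reproduction laws and Markov-dependent environments. We also answer the third
question, by means of a conditional limit theorem that is uniform in the
initial state.

\subsection{Model and main results}

Let $(Y_n)_{n\ge0}$ be an irreducible aperiodic Markov chain on a finite set
$\mathcal Y$, with transition matrix $\mathsf K$ and stationary law $\varpi$.
Given this chain, let $F_1,F_2,\dots$ be independent random maps of $\RR_+^d$,
the law of $F_n$ depending only on $(Y_{n-1},Y_n)$. When $\mathcal Y$ is a
single point, the environment is i.i.d. The population $Z_n$ takes values in
$\mathbb S=\mathbb Z_+^d$ (the Galton--Watson case) or $\mathbb S=\RR_+^d$ (the
continuous-state case). Given the environment, it is a Markov chain with
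\begin{equation}\label{model}
 \EE\bigl[\e^{-\langle Z_n,q\rangle}\mid Z_{n-1}=z,\ \text{environment}\bigr]
 =\e^{-\langle z,F_n(q)\rangle},\qquad q\in\RR_+^d .
\end{equation}
The mean matrix $M_n=DF_n(0)$ is taken to have finite entries almost surely.
The pair $(Z_n,Y_n)$ is a Markov chain. We kill it when $Z_n=0$, so that $P^0$
is a kernel on $\mathbb X=(\mathbb S\setminus\{0\})\times\mathcal Y$.

We write $|z|=\sum_iz_i$ for populations, $|q|=\max_iq_i$ for Laplace
variables, $\one=(1,\dots,1)$, and $\|A\|=|A\one|$ for non-negative matrices.
Inequalities between vectors or matrices are entrywise, and \emph{positive}
means that all entries are strictly positive. Fix $o\in\mathcal Y$. Let
$\Gamma_n$ be the set of positive matrices in the support of the law of
$M_1\cdots M_n$ on $\{Y_0=Y_n=o\}$, and let $\spr$ denote spectral radius. The
following assumptions are in force throughout.
\begin{itemize}
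\item[(A1)] Almost surely $M_1$ has no zero row or column, and some product
$M_1\cdots M_n$ is positive with positive probability.
\item[(A2)] The numbers $\log\spr A-\log\spr B$, for $A,B\in\Gamma_n$ and
$n\ge1$, generate a dense subgroup of $\RR$.
\item[(A3)] In the continuous-state case,
$F_1(\infty):=\lim_{s\to\infty}F_1(s\one)$ is finite almost surely.
\end{itemize}
Assumption (A1) is the usual positivity condition for matrix products
\cite{Hen}. Assumption (A2) is a variant of Kesten's non-arithmeticity
condition \cite{Kes}. For one type and an i.i.d.\ environment, it says that
$\log M_1$ is non-lattice. Assumption (A3) plays the role of Grey's condition.

With the environment stationary, put
\[
 \Lambda(\theta)=\lim_{n\to\infty}\frac1n\log\EE\|M_1\cdots M_n\|^\theta
 \in(-\infty,\infty],\qquad 0\le\theta\le1,
\]
and let $\kappa_*$ be the smallest minimizer of $\Lambda$ on $[0,1]$. Both are
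well defined by Lemma \ref{moments}.

\begin{theorem}[Characterization of the QSDs]\label{thmA}
If $\kappa_*=0$, there is no QSD. If $\kappa_*>0$, then for each
$\kappa\in(0,\kappa_*]$ there is exactly one QSD $\nu_\kappa$ with decay rate
$-\Lambda(\kappa)$, and there are no others.
\end{theorem}

To allow the conditioned population to escape, add a single point $\infty$ to
$\mathbb S\setminus\{0\}$, call the enlarged state space
$\overline{\mathbb X}$, and set $\nu_0=\delta_\infty\otimes\varpi$. We use
$\Longrightarrow$ for weak convergence on $\overline{\mathbb X}$, and $\dist$
for a bounded Lipschitz distance that metrizes it. For an initial law $\mu$ on
$\mathbb X$, put
\[
 \mu_n=\PP_\mu\bigl((Z_n,Y_n)\in\cdot\mid Z_n\ne0\bigr),\qquad
 \pi_n=\PP_\mu(Z_0\in\cdot\mid Z_n\ne0).
\]

\begin{theorem}[Conditional laws from all initial distributions]\label{thmB}
Let $\kappa_*>0$. For each $v\ge0$, the function
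$\theta\mapsto\theta v+\Lambda(\theta)$ has a unique minimizer $\kappa(v)$ on
$[0,\kappa_*]$. Write $\kappa_n(z)=\kappa(n^{-1}\log^+|z|)$.
\begin{itemize}
\item[\rm(i)] For every $\delta>0$,
\[
 \sup_{|z|\ge\delta,\ y\in\mathcal Y}
 \dist\Bigl(\PP_{z,y}\bigl((Z_n,Y_n)\in\cdot\mid Z_n\ne0\bigr),\,
 \nu_{\kappa_n(z)}\Bigr)\longrightarrow0 .
\]
\item[\rm(ii)] For every initial law $\mu$,
\[
 \dist\Bigl(\mu_n,\int\nu_{\kappa_n(z)}\,\pi_n(\d z)\Bigr)\longrightarrow0 .
\]
In the Galton--Watson case this holds uniformly in $\mu$. Every limit point of
$(\mu_n)$ is a mixture $\int\nu_\kappa\,m(\d\kappa)$, where $m$ is a
probability measure on $[0,\kappa_*]$.
\item[\rm(iii)] There is a single initial law for which every such mixture is
a limit point.
\end{itemize}
\end{theorem}

The next theorem identifies the cases of convergence. Write
$\bar\mu(t)=\mu(|z|\ge t)$, with $-\log0=\infty$.

\begin{theorem}[Domains of attraction]\label{thmC}
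Let $\kappa_*>0$.
\begin{itemize}
\item[\rm(i)] For $0\le\kappa<\kappa_*$, we have
$\mu_n\Longrightarrow\nu_\kappa$ if and only if
\[
 \lim_{t\to\infty}\frac{-\log\bar\mu(t)}{\log t}=\kappa .
\]
\item[\rm(ii)] We have $\mu_n\Longrightarrow\nu_{\kappa_*}$ if and only if
$\int|z|^a\,\d\mu<\infty$ for all $a\in(0,\kappa_*)$.
\item[\rm(iii)] For all other initial laws, $(\mu_n)$ does not converge.
\end{itemize}
\end{theorem}

We now state the application to Brownian environments. Consider
\begin{equation}\label{sde}
 \d Z^i_t=\sum_{j=1}^d a_{ji}Z^j_t\,\d t+Z^i_t\,\d B^i_t+\d N^i_t,
 \qquad 1\le i\le d .
\end{equation}
The matrix $(a_{ij})$ is irreducible with non-negative off-diagonal entries,
and $B$ is a centred Brownian motion with covariance matrix $\Sigma$. The
martingale $N^i$ is the branching noise of type $i$. It runs at speed $Z^i$, is
driven by its own independent noise, and has mechanism
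\[
 \psi_i(\lambda)=b_i\lambda^2+\int_0^\infty(\e^{-\lambda u}-1+\lambda u)\,
 \Pi_i(\d u),\qquad \int^\infty\frac{\d\lambda}{\psi_i(\lambda)}<\infty,
\]
where $b_i\ge0$ and $\int(u\wedge u^2)\,\Pi_i(\d u)<\infty$. Without the terms
$N^i$, this is the patch model of \cite{ERSS}.

\begin{corollary}[Brownian environments]\label{corD}
If $\Sigma\ne0$, the process \eqref{sde} observed at integer times satisfies
{\rm(A1)--(A3)}. Theorems \ref{thmA}--\ref{thmC} hold for it in continuous
time.
\end{corollary}

For $d=1$, $a_{11}=\alpha$ and $\Sigma=\sigma^2$, we get
$\Lambda(\kappa)=\mathbf m\kappa+\sigma^2\kappa^2/2$ with
$\mathbf m=\alpha-\sigma^2/2$. If $\mathbf m<0$, then
$\kappa_*=1\wedge(-\mathbf m/\sigma^2)$. The choice
$\psi_1(\lambda)=c\lambda^{1+\beta}$ therefore recovers
\cite[Theorems 1.1 and 1.2]{Li}, apart from the closed formula for the
transforms, which is special to that model.

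\begin{remark}[The hypotheses]
Assumption (A2) cannot be omitted. In a constant environment there are several
Galton--Watson QSDs with the same decay rate \cite{Mai}, and the logarithmic
tail does not determine attraction \cite{RVJ}. The positivity in (A1) cannot be
omitted either: for two identical types that do not interact, each coordinate
axis carries its own family of QSDs.
\end{remark}

\subsection{Proof strategy}

The Laplace transforms evolve under a dual Markov chain, obtained by iterating
the maps $F_n$ in reverse order. Near the origin this chain is close to a
product of random matrices. Assumptions (A1) and (A2) allow two of its paths to
be brought to nearly the same point, with any prescribed time lag. Laplace
transforms are monotone and concave, so such an approximate meeting can replace
a coupling. This gives uniqueness of the QSD with a given decay rate.

The main step is a ratio limit theorem. We compare the dual chain weighted by
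survival with the chain weighted by a supersolution of order $|q|^\kappa$.
Estimates on the logarithmic scale show that their relative entropy over $n$
steps is $o(n)$. Hence the two chains have nearly the same transitions at a
typical time. The meeting argument then identifies, at that time, the ratio of
the Laplace transforms in two different generations. This ratio is a bounded
martingale, so its initial value is identified as well. No local limit theorem
is needed, and the weakly, intermediately and strongly subcritical regimes are
treated together.

The passage from exponential rates to ratio limits is in the spirit of Kingman
and Orey \cite{KO}, and the use of entropy is inspired by the entropy criterion
for random walks on groups \cite{KV}. The final translation into tail
conditions follows the argument of \cite[Section~4]{Li}.

Section \ref{secdual} introduces the dual chain and proves uniqueness.
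Section \ref{secconstr} proves the ratio limit theorem and Theorems \ref{thmA}
and \ref{thmB}. Section \ref{secdom} proves Theorem \ref{thmC} and
Corollary \ref{corD}.

\section{The dual chain for Laplace transforms}\label{secdual}

The aim of this section is to show that a QSD is determined by its decay rate.
The letters $c$ and $C$ denote positive finite constants, which may change from
line to line.

\subsection{Duality and comparison}

Let $(\hat Y_k,\hat F_k)$ be the reversed environment. Thus $\hat Y$ moves from
$y$ to $y'$ with probability $\varpi(y')\mathsf K(y',y)/\varpi(y)$, and this
step carries a map distributed as $F_1$ given $(Y_0,Y_1)=(y',y)$. Put
\[
 G_k=\hat F_k\circ\dots\circ\hat F_1,\qquad L_k=DG_k(0).
\]
The map $G_k$ is non-decreasing and concave. It satisfies $G_k(q)\le L_kq$,
and $G_k(q)=L_kq+o(|q|)$ as $q\to0$. For
$x=(q,y)\in D:=(0,\infty)^d\times\mathcal Y$, the dual chain started at $x$ is
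\[
 X_k=(Q_k,\hat Y_k),\qquad Q_k=G_k(q),\quad \hat Y_0=y .
\]
It stays in $D$ because there are no zero rows. We write $\T$ for its
transition operator and $\bP_x$ for its law, or $\bP_y$ when only the
environment matters. The modified Laplace transform of a finite measure $\mu$
on $\overline{\mathbb X}$ is
\[
 H_\mu(q,y)=\frac1{\varpi(y)}\int(1-\e^{-\langle z,q\rangle})\,\mu(\d z,y),
\]
where the integrand equals $1$ at $z=\infty$. It determines $\mu$. For $\mu$
carried by $\mathbb X$, equation \eqref{model} gives
\begin{equation}\label{duality}
 H_{\mu P^0}=\T H_\mu .
\end{equation}

Let $\mathcal C$ be the class of functions $H:D\to[0,\infty)$ that are
non-decreasing in $q$ and satisfy $H(sq,y)\le sH(q,y)$ for $s\ge1$. It contains
every $H_\mu$, and $\T H\in\mathcal C$ whenever $H\in\mathcal C$ and $\T H$ is
finite. If $s^{-1}q\le q'\le sq$, then $H(q,y)$ and $H(q',y)$ differ by a
factor of at most $s$. Write $\bar H(s)=\max_yH(s\one,y)$.

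Let $\mathbf u_1,\dots,\mathbf u_d$ be the unit vectors. Concavity gives
$G_l(q)\ge(|q|\wedge1)G_l(\mathbf u_i)$ for any $i$ with $q_i=|q|$. As there
are no zero columns,
\begin{equation}\label{down}
 |G_l(q)|\ge\zeta_l\,(|q|\wedge1),\qquad
 \zeta_l:=1\wedge\min_i|G_l(\mathbf u_i)|>0\quad\text{a.s.}
\end{equation}
A positive matrix stays positive when multiplied by a matrix with no zero row
or column. By (A1) and aperiodicity, there are therefore $k_0\ge1$ and
constants $c_j\in(0,1)$ such that, for $j\ge k_0$ and all $y,y'$,
\begin{equation}\label{positive}
 \bP_y\bigl(\hat Y_j=y',\ G_j(q)\ge c_j(|q|\wedge1)\one\text{ for all }q\bigr)
 \ge c_j .
\end{equation}
On this event we also have $L_jq\ge c_j|q|\one$. It follows from
\eqref{positive} that
\begin{equation}\label{lowerT}
 \T^jH(q,y)\ge c_j^2\,\bar H(|q|\wedge1),\qquad H\in\mathcal C,\ j\ge k_0 .
\end{equation}

\begin{lemma}\label{compact}
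Let $\mu$ be an initial law with $\mu(|z|\ge\delta)=1$, where $\delta>0$. Put
$H_n=\T^nH_\mu$, $s_n=\PP_\mu(Z_n\ne0)$ and $t_n=\EE_\mu[1-\e^{-|Z_n|}]$. The
following statements hold uniformly over such $\mu$.
\begin{itemize}
\item[\rm(i)] $s_n\le Ct_n$ for all $n\ge0$.
\item[\rm(ii)] The laws $\mu_n$, $n\ge1$, are tight on $\overline{\mathbb X}$.
\item[\rm(iii)] For each $j\ge k_0$, $H_{n-j}\le C_jH_n$ on $D$ for all
$n\ge j$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate in the Galton--Watson case. In the
continuous-state case, concavity gives $t_{n+1}\ge ct_n$ with
$c=\min_y\EE[1\wedge\min_iF_1(\one)_i\mid Y_0=y]>0$. For $N\ge1$,
\[
 s_{n+1}=\EE_\mu\bigl[1-\e^{-\langle Z_n,F_{n+1}(\infty)\rangle}\bigr]
 \le Nt_n+s_n\max_y\PP(|F_1(\infty)|>N\mid Y_0=y).
\]
By (A3), we can choose $N$ so that the maximum is at most $c/2$. Then
$s_{n+1}/t_{n+1}\le N/c+s_n/(2t_n)$. This proves (i), and also gives
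$s_n\le Cs_{n+1}$. Concavity next yields
\[
 \EE_\mu\bigl[\e^{-s|Z_{n+1}|};Z_{n+1}\ne0\bigr]
 \le s_n\max_y\EE\Bigl[1-\min_i\frac{F_1(s\one)_i}{F_1(\infty)_i}
 \Bigm|Y_0=y\Bigr].
\]
The maximum tends to zero as $s\to\infty$. Since the sets
$\{|z|\ge\varepsilon\}$ are compact in $\overline{\mathbb X}$, this proves
(ii).

For (iii), apply \eqref{lowerT} to $H_{n-j}$. If $|q|\le1$, then
$\bar H_{n-j}(|q|)\ge H_{n-j}(q,y)$. If $|q|>1$, use
$\bar H_{n-j}(1)\ge t_{n-j}$, part (i), and $H_{n-j}\le s_{n-j}/\min\varpi$.
\end{proof}

\subsection{Moment asymptotics}

\begin{lemma}\label{moments}
The limit $\Lambda$ exists and is convex and lower semicontinuous, with
$\Lambda(0)=0$. It is continuous and strictly decreasing on $[0,\kappa_*]$.
Uniformly in $\theta\in[0,\kappa_*]$, $(q,y)\in D$ and $n\ge k_0$,
\begin{equation}\label{twosided}
 c\,|q|^\theta\e^{n\Lambda(\theta)}\le\bE_y|L_nq|^\theta
 \le C\,|q|^\theta\e^{n\Lambda(\theta)} .
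\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, let $a_n(\theta)=\max_y\bE_y\|L_n\|^\theta$. This
sequence is submultiplicative. As there are no zero columns, its terms with
$n\ge1$ are all finite or all infinite. By time reversal,
$\Lambda=\lim n^{-1}\log a_n$ exists, and $a_n\ge\e^{n\Lambda}$. Put $k=k_0$.
By \eqref{positive},
\begin{equation}\label{super}
 \bE_y|L_{k+n}q|^\theta\ge c_k^2\,|q|^\theta a_n(\theta).
\end{equation}
Hence $a_{m+k+n}\ge c_k^2a_ma_n$, and Fekete's lemma gives
\[
 \Lambda=\sup_n\frac{\log(c_k^2a_n)}{n+k}.
\]
Thus $\Lambda>-\infty$, and $\Lambda$ is lower semicontinuous by Fatou's lemma.
It is convex by H\"older's inequality. Continuity and strict monotonicity on
$[0,\kappa_*]$ follow. On that interval $\Lambda\le0$, so
$a_n\le c_k^{-2}\e^{n\Lambda}$. Together with \eqref{super}, this proves
\eqref{twosided}.
\end{proof}

For the rest of this section, assume $\kappa_*>0$. For $0<\kappa\le\kappa_*$,
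define
\[
 r_\kappa(q,y)=\liminf_{n\to\infty}\e^{-n\Lambda(\kappa)}\bE_y|L_nq|^\kappa .
\]
This function belongs to $\mathcal C$, is homogeneous of degree $\kappa$, and
lies between two positive multiples of $|q|^\kappa$. Fatou's lemma gives
\begin{equation}\label{rsuper}
 \T r_\kappa(q,y)\le\bE_y\,r_\kappa(L_1q,\hat Y_1)
 \le\e^{\Lambda(\kappa)}r_\kappa(q,y).
\end{equation}

Differentiability of pressure functions such as $\Lambda$ is familiar from
Heurteaux \cite{Heu} and Feng and Lau \cite{FL}. We give a proof along the same
lines, which needs no further integrability.

\begin{lemma}\label{diff}
The function $\Lambda$ is differentiable on $(0,\kappa_*)$.
\end{lemma}

\begin{proof}
Suppose that $\alpha=\Lambda'(\kappa-)<\Lambda'(\kappa+)=\beta$. Let
$\rho_{n,x}$ be the law of $n^{-1}\log(|L_nq|/|q|)$ under the measure
\[
 \e^{-n\Lambda(\kappa)}\frac{r_\kappa(L_nq,\hat Y_n)}{r_\kappa(x)}\,\bP_y ,
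\]
which has mass at most one by \eqref{rsuper}. For fixed $s\in\RR$ and large
$n$, \eqref{twosided} shows that
\begin{equation}\label{laplace}
 c\le\e^{-n[\Lambda(\kappa+s/n)-\Lambda(\kappa)]}\int\e^{st}\rho_{n,x}(\d t)
 \le C,
\end{equation}
with constants independent of $s$ and $x$. As $n\to\infty$, the prefactor tends
to $\e^{-s\beta}$ if $s>0$, and to $\e^{-s\alpha}$ if $s<0$. Hence any sequence
$\rho_{n,x_n}$ is tight, with uniformly integrable exponentials. Letting
$s\to\pm\infty$, we see that each limit point is carried by $[\alpha,\beta]$
and gives mass at least $c$ to $\alpha$. Consequently,
\[
 \limsup_{n\to\infty}\sup_x\int\e^{t-\beta}\rho_{n,x}(\d t)
 \le\vartheta:=1-c(1-\e^{\alpha-\beta})<1 .
\]
The Markov property, applied to $p$ blocks of length $n$, gives
$\limsup_n\int\e^{p(t-\beta)}\rho_{pn,x}(\d t)\le\vartheta^p$. For large $p$,
this contradicts the lower bound in \eqref{laplace} with $s=p$.
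\end{proof}

The nonlinearity of the branching makes \eqref{rsuper} strict away from the
origin, in the following form.

\begin{lemma}\label{strict}
For each $\kappa\in[0,\kappa_*]$, there is $V\in\mathcal C$ with
$V\ge c|q|^\kappa$ on $D$ and $V\le C|q|^\kappa$ for $|q|\le1$, such that
\[
 w:=1-\e^{-\Lambda(\kappa)}\frac{\T V}{V}
\]
is non-negative and $\inf_{|q|\ge\ell}w>0$ for every $\ell>0$.
\end{lemma}

\begin{proof}
With positive probability, some coordinate $F_1(\infty)_i$ is finite. This is
(A3) in the continuous-state case. In the Galton--Watson case, every individual
would otherwise have at least one child, which forces $\kappa_*=0$. When
$F_1(\infty)_i<\infty$, the offspring of type $i$ is zero with probability
strictly between $0$ and $1$. Jensen's inequality then gives
$F_1(q)_i<(M_1q)_i$ for all positive $q$.

Let $\kappa>0$, $\Lambda=\Lambda(\kappa)$ and $j=2k_0+1$. Under each $\bP_y$,
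the following event has positive probability: the matrix $L_{k_0}$ is positive,
the map $\hat F_{k_0+1}$ has a coordinate as above, and the last $k_0$ steps
have a positive mean matrix $L'$. On this event,
$G_j(q)\le L'\hat F_{k_0+1}(L_{k_0}q)$. The ratio of each coordinate of this
bound to that of $L_jq$ is continuous on $\RR_+^d\setminus\{0\}$,
non-increasing along rays, and less than one. By compactness, its supremum over
$|q|\ge\ell$ is less than one. Since $L_j$ is positive on this event,
homogeneity and \eqref{rsuper} give
\[
 r_\kappa-\e^{-j\Lambda}\T^jr_\kappa\ge c(\ell)\,|q|^\kappa
 \qquad\text{for }|q|\ge\ell .
\]
Take $V=V_\kappa:=\sum_{i=0}^{j-1}\e^{-i\Lambda}\T^ir_\kappa$. Then
$r_\kappa\le V\le jr_\kappa$ and
$V-\e^{-\Lambda}\T V=r_\kappa-\e^{-j\Lambda}\T^jr_\kappa\ge0$, as required. For
$\kappa=0$, take $V=1+V_{\kappa_*}$ and use $\Lambda(\kappa_*)<0$.
\end{proof}

\subsection{Uniqueness for each decay rate}

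The next lemma is the only place where (A2) is used.

\begin{lemma}[Approximate meeting]\label{meet}
Fix $j\ge0$. Let $x_n=(q_n,y)$ and $x_n'=(q_n',y')$, where $q_n,q_n'\to0$ and
$|q_n'|/|q_n|$ stays in a compact subset of $(0,\infty)$. Let each $f_{n,l}$ be
a quotient of two strictly positive members of $\mathcal C$. Suppose that, for
some $a,a'\in[0,\infty)$ and every $l\ge1$,
\[
 f_{n,l}(X_l)\to a\ \text{ in }\bP_{x_n}\text{-probability},\qquad
 f_{n,l}(X_{l+j})\to a'\ \text{ in }\bP_{x_n'}\text{-probability}.
\]
Then $a=a'$.
\end{lemma}

\begin{proof}
By time reversal, $\Gamma_m$ is also the set of positive matrices in the
support of $L_m$ on $\{\hat Y_0=\hat Y_m=o\}$. Let $\mathbb G$ be the set of
$t\in\RR$ such that, for every $\varepsilon>0$, there are $m$ and
$A,B\in\Gamma_m$ with $\e^{t-\varepsilon}A\le B\le\e^{t+\varepsilon}A$. Since
$\Gamma_m\Gamma_{m'}\subset\Gamma_{m+m'}$, the set $\mathbb G$ is a closed
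subgroup. If $A,B\in\Gamma_m$, Perron's theorem shows that the ratios of
corresponding entries of $B^{p+1}A^p$ and $B^pA^{p+1}$ tend to $\spr B/\spr A$.
Hence $\mathbb G=\RR$ by (A2).

Pass to a subsequence along which $(q_n,q_n')/|q_n|\to(u,u')$. Both limits are
non-zero. By \eqref{positive}, there are positive matrices $A_0$ and $B_0$ in
the supports of the products along paths from $y$ to $o$ of length $k_0$, and
from $y'$ to $o$ of length $k_0+j$, respectively. Fix $\varepsilon>0$ and
$S\in\Gamma_{k_0}$. For large $p$, the vectors $S^pA_0u$ and $S^pB_0u'$ are
proportional up to a factor $\e^\varepsilon$. Since $\mathbb G=\RR$, there are
$A_1,B_1$ in a common $\Gamma_m$ such that, with $A=A_1S^pA_0$ and
$B=B_1S^pB_0$,
\[
 \e^{-2\varepsilon}Au\le Bu'\le\e^{2\varepsilon}Au .
\]
These two products have lengths $l$ and $l+j$, for some $l$.

The event $\{\hat Y_l=o,\ \e^{-\varepsilon}A\le L_l\le\e^\varepsilon A\}$ has
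positive $\bP_y$-probability, and $G_l(q_n)/|q_n|\to L_lu$. For large $n$, we
can therefore find vectors $\tilde q_n$ within a factor $\e^{2\varepsilon}$ of
$|q_n|Au$ such that $f_{n,l}(\tilde q_n,o)\to a$. In the same way, there are
$\tilde q_n'$ within a factor $\e^{2\varepsilon}$ of $|q_n|Bu'$ such that
$f_{n,l}(\tilde q_n',o)\to a'$. These two vectors are within a factor
$\e^{6\varepsilon}$ of each other, so the two values of $f_{n,l}$ are within a
factor $\e^{12\varepsilon}$. Let $n\to\infty$ and then
$\varepsilon\downarrow0$.
\end{proof}

\begin{proposition}\label{unique}
For each $\kappa\in(0,\kappa_*]$, there is at most one QSD with decay rate
$-\Lambda(\kappa)$.
\end{proposition}

\begin{proof}
Let $\nu,\nu'$ be two such QSDs, and put $\Lambda=\Lambda(\kappa)<0$. By
\eqref{duality} and \eqref{lowerT}, their transforms are strictly positive
eigenfunctions of $\T$ with eigenvalue $\e^\Lambda$. Set $H=H_\nu+H_{\nu'}$ and
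$f=H_\nu/H$. Again by \eqref{lowerT},
\begin{equation}\label{radial}
 c\,\bar H(|q|\wedge1)\le H(q,y)\le\bar H(|q|).
\end{equation}
Let $\QQ_x$ be the Doob transform with density $\e^{-k\Lambda}H(X_k)/H(x)$ with
respect to $\bP_x$ on the first $k$ steps. Under $\QQ_x$, the process $f(X_k)$
is a bounded martingale.

For $\ell<|q|\wedge1$, let $\tau=\tau_\ell=\inf\{k:|Q_k|<\ell\}$. By
Lemma \ref{strict},
\[
 \bP_x(\tau>k)\le C(x,\ell)\,\e^{k\Lambda}
 \Bigl(1-\inf_{|q'|\ge\ell}w\Bigr)^k .
\]
Hence $W:=\bE_x\e^{-\Lambda\tau}$ is finite. Since $H$ is bounded, we also have
$\QQ_x(\tau<\infty)=1$.

We next bound the overshoot at time $\tau$. Put
$p(\delta)=\max_y\bP_y(\zeta_1<\delta)$, which tends to zero as
$\delta\downarrow0$. By \eqref{down},
\[
 \bE_x\bigl[\e^{-\Lambda\tau};|Q_\tau|<\delta\ell\bigr]
 \le p(\delta)\sum_{k\ge0}\e^{-(k+1)\Lambda}\bP_x(\tau>k)
 \le\frac{p(\delta)\,W}{1-\e^{\Lambda}} .
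\]
Choose $\delta_0\in(0,1)$ with $p(\delta_0)\le(1-\e^\Lambda)/2$. Then
\eqref{radial} gives
$H(x)=\bE_x[\e^{-\Lambda\tau}H(X_\tau)]\ge c\,\delta_0\bar H(\ell)W/2$. As
$H(X_\tau)\le\bar H(\ell)$, we obtain
\begin{equation}\label{overshoot}
 \QQ_x(|Q_\tau|<\delta\ell)\le Cp(\delta),\qquad\text{uniformly in }\ell .
\end{equation}

Run independent chains $X$ and $X'$ under $\QQ_x$ and $\QQ_{x'}$, with passage
times $\tau$ and $\tau'$. As $\ell\downarrow0$, these times tend to infinity.
Martingale convergence gives $f(X_{\tau+l})-f(X_\tau)\to0$ for every $l$, and
likewise for $X'$. We claim that $f(X_\tau)-f(X'_{\tau'})\to0$ in probability.

Suppose not. By \eqref{overshoot}, the strong Markov property and a diagonal
argument, we can select $\delta>0$, levels $\ell_n\to0$ and deterministic
values $x_n=(q_n,y)$, $x_n'=(q_n',y')$ of the two stopped chains with the
following properties. Both $|q_n|$ and $|q_n'|$ lie in $[\delta\ell_n,\ell_n]$.
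For every $l$, the variable $f(X_l)$ converges in probability to $a$ under
$\QQ_{x_n}$, and to $a'\ne a$ under $\QQ_{x_n'}$. By \eqref{down} and
\eqref{radial}, the densities of these two laws over $l$ steps are at least
$c\zeta_l$. This bound is almost surely positive and does not depend on $n$, so
the same convergences hold under $\bP_{x_n}$ and $\bP_{x_n'}$. This contradicts
Lemma \ref{meet} with $j=0$, and the claim follows.

Optional stopping now gives $f(x)=f(x')$. Thus $\nu$ and $\nu'$ are
proportional, and hence equal.
\end{proof}

\section{Construction of the QSDs as conditional limits}\label{secconstr}

We obtain the QSDs by letting the initial state depend on the time horizon.
Call $(z_n,y_n)\in\mathbb X$, indexed by an infinite set of integers $n$, a
\emph{sequence of speed} $v\in[0,\infty]$ if $\inf_n|z_n|>0$ and
$n^{-1}\log|z_n|\to v$. For such a sequence, write
$H^n_m=\T^mH_{\delta_{(z_n,y_n)}}$. Put
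\[
 J(v)=\min_{0\le\theta\le1}\{\theta v+\Lambda(\theta)\}
 =\min_{0\le\theta\le\kappa_*}\{\theta v+\Lambda(\theta)\},\qquad J(\infty)=0 .
\]
Any minimizer $\theta$ satisfies $\theta v\le-\Lambda(\kappa_*)$. Hence $J$ is
continuous and non-decreasing on $[0,\infty]$. For $v=\infty$, the minimizer is
understood to be $0$.

\subsection{Survival from exponentially large populations}

For one type and $v=0$, the rate in the next lemma goes back to Dekking
\cite{Dek}. The lemma does not require $\kappa_*>0$.

\begin{lemma}\label{survival}
Uniformly in $(z,y)\in\mathbb X$, $\theta\in[0,\kappa_*]$ and $n\ge k_0$,
\begin{equation}\label{upper}
 \PP_{z,y}(Z_n\ne0)\le C(1\vee|z|)^\theta\e^{n\Lambda(\theta)} .
\end{equation}
For a sequence of speed $v$ and each $x\in D$, both $\PP_{z_n,y_n}(Z_n\ne0)$
and $H^n_n(x)$ equal $\e^{nJ(v)+o(n)}$.
\end{lemma}

\begin{proof}
For $|z|\ge1$, the bound \eqref{upper} follows from Lemma \ref{compact}(i), the
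inequality $1-\e^{-\langle z,G_n(\one)\rangle}\le(|z|\,\|L_n\|)^\theta$, and
\eqref{twosided}. Monotonicity extends it to $|z|<1$. Since
$H^n_n(x)\le C\,\PP_{z_n,y_n}(Z_n\ne0)$, it remains to bound $H^n_n(x)$ from
below.

Fix a finite $v'\in[0,v]$ and $m\ge1$. Put $k=k_0$ and $b=m+2k$. For
$\ell\in(0,1)$, define under $\bP_o$
\[
 W'=\ell^{-1}\min_iG_b(\ell\one)_i,\qquad
 W=(W'\wedge\ell^{-1})\,\mathbf 1\{W'\ge\ell,\ \hat Y_b=o\}.
\]
With the convention $0^0=0$, the function $\theta\mapsto\bE_oW^\theta$ is
continuous on $[0,1]$. As $\ell\downarrow0$, it increases to
\[
 \bE_o\bigl[\min_i(L_b\one)_i^\theta;\hat Y_b=o\bigr]
 \ge c_k^4a_m(\theta)\ge c_k^4\e^{m\Lambda(\theta)},
\]
by \eqref{positive} and \eqref{super}. By compactness, we may fix $\ell$ so
that
\begin{equation}\label{blockmin}
 \Theta:=\min_{0\le\theta\le1}\bE_o(\e^{v'b}W)^\theta
 \ge\tfrac12c_k^4\e^{mJ(v')} .
\end{equation}

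Write $n=k+pb+j$ with $k\le j<k+b$. Apply \eqref{positive} to the first $k$
steps to reach $o$, and to the last $j$ steps to reach $y_n$. In each
intermediate block, use $G_b(s\one)\ge(s\wedge\ell)W\one$. With $W_1,\dots,W_p$
independent copies of $W$, this gives
\[
 H^n_n(x)\ge c\,\bE\Bigl[1\wedge|z_n|\min_{1\le i\le p}W_i\cdots W_p\Bigr],
\]
where $c$ does not depend on $n$. After one of the $p$ cyclic rotations of
$(W_1,\dots,W_p)$, the minimum is at least $1\wedge W_1\cdots W_p$. Therefore
\[
 H^n_n(x)\ge\e^{-o(n)}\,\bE[1\wedge\e^{S_p}],\qquad
 S_p=\sum_{i=1}^p(v'b+\log W_i).
\]
Tilt the summands exponentially by a minimizer $\theta$ in \eqref{blockmin}.
Then
\[
 \bE[1\wedge\e^{S_p}]
 =\Theta^p\,\widetilde\bE\bigl[\e^{-\theta S_p}\wedge\e^{(1-\theta)S_p}\bigr].
\]
The tilted summands are bounded. Their mean is zero if $0<\theta<1$,
non-negative if $\theta=0$, and non-positive if $\theta=1$. In each case the
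last expectation is $\e^{-o(p)}$, by the law of large numbers. Hence
$\liminf n^{-1}\log H^n_n(x)\ge b^{-1}\log\Theta$. Let $m\to\infty$ and then
$v'\to v$.
\end{proof}

\subsection{A ratio limit theorem}

\begin{proposition}\label{ratio}
Let $\kappa_*>0$. Consider a sequence of speed $v$, and let
$\kappa\in[0,\kappa_*]$ be any minimizer in the definition of $J(v)$. For every
$j\ge k_0$ and $x\in D$,
\[
 \frac{H^n_{n-j}(x)}{H^n_n(x)}\longrightarrow\e^{-j\Lambda(\kappa)} .
\]
\end{proposition}

\begin{proof}
Write $H_m=H^n_m$ and $\Lambda=\Lambda(\kappa)$, and take $V$ and $w$ from
Lemma \ref{strict}. By \eqref{lowerT}, $H_m$ is strictly positive for
$m\ge k_0$. Let $N=\lfloor2n/3\rfloor$. Let $\QQ$ be the law of the
time-inhomogeneous Markov chain whose first $k\le N$ steps have density
$H_{n-k}(X_k)/H_n(x)$ with respect to $\bP_x$. Define
\[
 R_k=\frac{H_{n-k-j}(X_k)}{H_{n-k}(X_k)},\qquad
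 g_k=\e^{k\Lambda}\frac{H_{n-k}(X_k)}{V(X_k)},\qquad
 \Delta_k=\log\frac{g_{k+1}}{g_k}.
\]
The process $R$ is a $\QQ$-martingale. By Lemma \ref{compact}(iii), it is
bounded uniformly in $n$. Thus
\begin{equation}\label{qv}
 \sum_{k<N}\EE_\QQ(R_{k+1}-R_k)^2\le C .
\end{equation}

\emph{The entropy bound.} We have $H_0\le C|z_n|^\kappa V$ and
$\T V\le\e^\Lambda V$. Hence, by Lemma \ref{survival} and the choice of
$\kappa$,
\[
 g_k\le C|z_n|^\kappa\e^{n\Lambda}=g_0\,\e^{o(n)},\qquad k\le N .
\]
Moreover, $\EE_\QQ[\e^{-\Delta_k}\mid X_k]=1-w(X_k)$. In particular $1/g_k$ is
integrable, and so is $\log g_k$. Put $\varphi(t)=t+\e^{-t}-1\ge0$. Summing the
identity $\Delta_k=\varphi(\Delta_k)+1-\e^{-\Delta_k}$ gives
\begin{equation}\label{entropy}
 \sum_{k<N}\EE_\QQ\bigl[\varphi(\Delta_k)+w(X_k)\bigr]
 =\EE_\QQ\log\frac{g_N}{g_0}=o(n).
\end{equation}
Let $U$ be independent of the chain and uniform on
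$\{0,\dots,\lfloor n/2\rfloor\}$. By \eqref{qv}, \eqref{entropy} and
Lemma \ref{strict}, for every fixed $l$,
\begin{equation}\label{typical}
 |Q_U|\to0,\qquad g_{U+l}/g_U\to1,\qquad R_{U+l}-R_U\to0
\end{equation}
in probability. Since $R_0=\EE_\QQ R_U$ and $R$ is bounded, it suffices to show
that $R_U\to\e^{-j\Lambda}$ in probability.

\emph{The value at a typical time.} Suppose that this fails. Condition on
$(U,X_U)$ in \eqref{typical} and use a diagonal argument. Along a subsequence,
we obtain deterministic times $k_n\le n/2$, states $x_n=(q_n,y)$ with
$q_n\to0$, and a number $a\ne\e^{-j\Lambda}$ such that, for every $l$,
\begin{equation}\label{selected}
 g_{k_n+l}/g_{k_n}\to1,\qquad R_{k_n+l}\to a
\end{equation}
in probability under $\QQ_n=\QQ(\,\cdot\mid X_{k_n}=x_n)$. We regard $\QQ_n$ as
a law for a chain started at $x_n$, so that $X_l$ now denotes the state $l$
steps after $k_n$.

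We check that \eqref{selected} also holds in $\bP_{x_n}$-probability. Fix $l$.
Choose events $\Omega_n$, determined by the first $l$ steps, on which
\eqref{selected} holds uniformly and such that $\QQ_n(\Omega_n)\to1$. On these
$l$ steps, the measure
\[
 \frac{g_{k_n}}{g_{k_n+l}}\,\QQ_n
 =\e^{-l\Lambda}\frac{V(X_l)}{V(x_n)}\,\bP_{x_n}
\]
has total mass at most one, and the mass it gives to $\Omega_n$ tends to one.
The mass of $\Omega_n^c$ therefore tends to zero. By \eqref{down} and
Lemma \ref{strict}, the density on the right is at least $c\zeta_l$. Hence
$\bP_{x_n}(\Omega_n^c)\to0$.

Now put
\[
 f_{n,l}=\e^{l\Lambda}\,\frac{V(x_n)}{H_{n-k_n}(x_n)}\,
 \frac{H_{n-k_n-l-j}}{V}.
\]
In $\bP_{x_n}$-probability,
\[
 f_{n,l}(X_l)=R_{k_n+l}\frac{g_{k_n+l}}{g_{k_n}}\to a,\qquad
 f_{n,l}(X_{l+j})=\e^{-j\Lambda}\frac{g_{k_n+l+j}}{g_{k_n}}\to\e^{-j\Lambda}.
\]
Lemma \ref{meet}, with $x_n'=x_n$, gives $a=\e^{-j\Lambda}$. This is a
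contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

\begin{proposition}\label{limit}
In the setting of Proposition \ref{ratio}, the laws
$\PP_{z_n,y_n}((Z_n,Y_n)\in\cdot\mid Z_n\ne0)$ converge weakly. The limit is a
QSD with decay rate $-\Lambda(\kappa)$ if $\kappa>0$, and is $\nu_0$ if
$\kappa=0$.
\end{proposition}

\begin{proof}
These laws are tight by Lemma \ref{compact}(ii). Let $\eta$ be a limit point,
and put $s_n=\PP_{z_n,y_n}(Z_n\ne0)$ and $\Lambda=\Lambda(\kappa)$. Along a
subsequence, $H^n_n/s_n\to H_\eta$ on $D$. For $j\ge k_0$,
Proposition \ref{ratio} and Lemma \ref{compact}(iii) show that
$H^n_{n-j}/s_n\to\e^{-j\Lambda}H_\eta$ boundedly. Applying $\T^j$ gives
$\T^jH_\eta=\e^{j\Lambda}H_\eta$. Comparing $j=k_0$ with $j=k_0+1$, we obtain
\[
 \T H_\eta=\e^\Lambda H_\eta .
\]
Write $H_\eta=h+H_{\eta'}$, where $h(y)=\eta(\{(\infty,y)\})/\varpi(y)$ and
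$\eta'$ is the restriction of $\eta$ to $\mathbb X$. Letting $q\to0$ gives
$\bE_yh(\hat Y_1)=\e^\Lambda h(y)$.

If $\kappa>0$, integration against $\varpi$ shows that $h=0$. By
\eqref{duality}, $\eta$ is then a QSD with decay rate $-\Lambda$, and it is
unique by Proposition \ref{unique}. If $\kappa=0$, then $H_\eta=\T^mH_\eta$ for
all $m$. Here $\T^mH_{\eta'}\to0$ by \eqref{upper} and dominated convergence,
and $\T^mh$ tends to a constant. Thus $H_\eta$ is constant, which means that
$\eta=\nu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Lemma \ref{survival} with $v=0$ holds for arbitrary sequences, and hence
uniformly on compact subsets of $\mathbb X$. Every initial law therefore
satisfies
\begin{equation}\label{universal}
 \liminf_{n\to\infty}\frac1n\log\PP_\mu(Z_n\ne0)\ge J(0)=\Lambda(\kappa_*).
\end{equation}
So the decay rate of a QSD lies in $(0,-\Lambda(\kappa_*)]$. This interval is
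empty if $\kappa_*=0$. Otherwise each of its points equals $-\Lambda(\kappa)$
for exactly one $\kappa\in(0,\kappa_*]$, and Proposition \ref{unique} gives
uniqueness. For existence, apply Proposition \ref{limit} with
$v=-\Lambda'(\kappa)$ if $\kappa<\kappa_*$, and with $v=0$ if
$\kappa=\kappa_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $\Lambda$ is injective on $[0,\kappa_*]$, two different minimizers would
give two different limits in Proposition \ref{ratio}. Hence $\kappa(v)$ is
unique. It follows that $v\mapsto\kappa(v)$ is a continuous map of $[0,\infty]$
onto $[0,\kappa_*]$.

Proposition \ref{limit} gives the limit $\nu_{\kappa(v)}$ along every sequence
of speed $v$. By a diagonal argument, $v\mapsto\nu_{\kappa(v)}$ is continuous.
By compactness, so is $\kappa\mapsto\nu_\kappa$ on $[0,\kappa_*]$. Every
sequence with $|z_n|\ge\delta$ has a subsequence with a speed, and (i) follows.

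For (ii), note that $\mu_n$ is the average of the laws in (i) over the law of
$(Z_0,Y_0)$ given $Z_n\ne0$. In the Galton--Watson case $|Z_0|\ge1$, so (i)
applies directly, uniformly in $\mu$. In general, \eqref{lowerT} gives
$\T^{k_0}H_\mu\ge c_\mu(|q|\wedge1)$, whereas
$H_{\delta_{(z,y)}}\le C(|q|\wedge1)$ for $|z|\le1$. Applying $\T^n$ and
letting all coordinates of $q$ tend to infinity, we get
\[
 \PP_{z,y}(Z_n\ne0)\le C_\mu\PP_\mu(Z_{n+k_0}\ne0)\le C_\mu\PP_\mu(Z_n\ne0),
 \qquad|z|\le1 .
\]
Thus $\pi_n(|z|<\delta)\le C_\mu\,\mu(|z|<\delta)$ for all $n$ and
$\delta\le1$. Apply (i) and let $\delta\downarrow0$. The set of mixtures is
compact, because $\kappa\mapsto\nu_\kappa$ is continuous, so it contains all
limit points.

For (iii), consider the finite mixtures $\sum_ip_i\nu_{\kappa(v_i)}$ with
positive rational $p_i$ and $v_i$. They are dense among all mixtures. List them
so that each occurs infinitely often. For the $m$th mixture, choose $b_m$ with
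$J(0)<b_m<\min_iJ(v_i)$. This is possible because $\kappa_*>0$. Choose a time
$n_m>n_{m-1}$ and states $z_i$ with $|z_i|=\lceil\e^{v_in_m}\rceil$, and put
the mass
\[
 \frac{p_i\,\e^{b_mn_m}}{\PP_{z_i,o}(Z_{n_m}\ne0)}
\]
at $(z_i,o)$. These atoms contribute $\e^{b_mn_m}$ to survival at time $n_m$,
in the proportions $p_i$. By Lemma \ref{survival} and Proposition \ref{limit},
we can take $n_m$ so large that:
\begin{itemize}
\item the atoms of earlier stages contribute at most $\e^{b_mn_m}/m$ to
survival at time $n_m$;
\item the new atoms have total mass at most $2^{-m}\e^{b_kn_k}$ for every
$k<m$;
\item the conditional law from $(z_i,o)$ at time $n_m$ is within $1/m$ of
$\nu_{\kappa(v_i)}$.
\end{itemize}
Normalize the resulting finite measure to obtain $\mu$. The distance from
$\mu_{n_m}$ to the $m$th mixture tends to zero.
\end{proof}

\section{Proof of the attraction criteria}\label{secdom}

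We first express convergence of the conditional law through the exponential
rate of survival. We then translate that rate into conditions on the initial
law, and finally treat continuous time. In the first two subsections,
$\kappa_*>0$ and $s_n=\PP_\mu(Z_n\ne0)$. Lemma \ref{survival} and the
monotonicity of $J$ give
\begin{equation}\label{taillower}
 s_n\ge\bar\mu(\e^{vn})\,\e^{nJ(v)+o(n)},\qquad v>0 .
\end{equation}
We will also use that $J(v)=av+\Lambda(a)$ when $0<a<\kappa_*$ and
$v=-\Lambda'(a)$.

\subsection{The survival-rate criterion}

\begin{proposition}\label{criterion}
For $\kappa\in[0,\kappa_*]$, we have $\mu_n\Longrightarrow\nu_\kappa$ if and
only if
\begin{equation}\label{rate}
 \frac1n\log s_n\longrightarrow\Lambda(\kappa).
\end{equation}
No other weak limit is possible.
\end{proposition}

\begin{proof}
The function $(z,y)\mapsto\PP_{z,y}(Z_1\ne0)$ is continuous on
$\overline{\mathbb X}$, with value $1$ at $z=\infty$. If $\mu_n$ converges,
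then so does $s_{n+1}/s_n$. By \eqref{universal}, condition \eqref{rate} then
holds for some $\kappa\in[0,\kappa_*]$. It therefore suffices to prove that
\eqref{rate} implies $\mu_n\Longrightarrow\nu_\kappa$. By
Theorem \ref{thmB}(ii), we need only show that $\kappa_n(z)\to\kappa$ in
$\pi_n$-probability.

Suppose first that $\kappa=0$. On the compact set
$\{v:\kappa(v)\ge\varepsilon\}$, uniqueness of the minimizer gives $J<0$. By
\eqref{upper}, the states with $\kappa_n(z)\ge\varepsilon$ contribute
exponentially little to $s_n=\e^{o(n)}$, as required.

Now let $\kappa>0$. For $0<a<\kappa$, take $v=-\Lambda'(a)>0$ in
\eqref{taillower}. This gives
\[
 \bar\mu(\e^{vn})\le\exp\{-n[av+\Lambda(a)-\Lambda(\kappa)]+o(n)\}.
\]
Since $\Lambda(a)>\Lambda(\kappa)$, we conclude that
\begin{equation}\label{finitemom}
 \int|z|^a\,\d\mu<\infty,\qquad 0<a<\kappa .
\end{equation}
From now on let $v=-\Lambda'(\kappa-)$, and fix $\varepsilon>0$. For
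$0<\theta<a<\kappa$, \eqref{upper} and \eqref{finitemom} yield
\[
 s_n\,\pi_n(|z|>\e^{(v+\varepsilon)n})
 \le C\exp\{n[\Lambda(\theta)-(a-\theta)(v+\varepsilon)]\}.
\]
Take $\theta$ close to $\kappa$, and then $a$ still closer to $\kappa$. The
bracket is then less than $\Lambda(\kappa)$, so
$\pi_n(|z|>\e^{(v+\varepsilon)n})\to0$. If $\kappa=\kappa_*$, this finishes the
proof, because $\kappa(\cdot)$ is continuous and equals $\kappa_*$ on $[0,v]$.

If $\kappa<\kappa_*$, then $v>0$. For $\varepsilon<v$ and
$0<a<\kappa<\theta<\kappa_*$, the same bounds give
\[
 s_n\,\pi_n(|z|<\e^{(v-\varepsilon)n})
 \le C\exp\{n[\Lambda(\theta)+(\theta-a)(v-\varepsilon)]\}.
\]
By Lemma \ref{diff}, this bracket can also be made less than $\Lambda(\kappa)$.
Hence
\begin{equation}\label{concentration}
 \pi_n\bigl(\e^{(v-\varepsilon)n}\le|z|\le\e^{(v+\varepsilon)n}\bigr)
 \longrightarrow1 .
\end{equation}
Since $\kappa(v)=\kappa$, the proof is complete.
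\end{proof}

\subsection{Tail conditions and proof of Theorem \ref{thmC}}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{criterion}, we must identify the laws satisfying
\eqref{rate}. Part (iii) then follows as well. For $\kappa>0$, note that
\eqref{finitemom} and \eqref{upper} imply
\begin{equation}\label{rateupper}
 \limsup_{n\to\infty}\frac1n\log s_n
 \le\inf_{0<a<\kappa}\Lambda(a)=\Lambda(\kappa).
\end{equation}
For $\kappa=\kappa_*$, we have seen that \eqref{rate} implies
\eqref{finitemom}. The converse follows from \eqref{rateupper} and
\eqref{universal}. This proves (ii).

Let $0<\kappa<\kappa_*$ and $v=-\Lambda'(\kappa)$. If the tail exponent is
$\kappa$, then \eqref{finitemom} holds, and \eqref{rate} follows from
\eqref{rateupper} and \eqref{taillower}. Conversely, assume \eqref{rate}. By
\eqref{finitemom} and Markov's inequality, the lower limit of
$-\log\bar\mu(t)/\log t$ is at least $\kappa$. By \eqref{concentration}, and
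\eqref{upper} with $\theta=\kappa$,
\[
 \tfrac12s_n\le C\,\bar\mu(\e^{(v-\varepsilon)n})\,
 \e^{n[\kappa(v+\varepsilon)+\Lambda(\kappa)]}
\]
for large $n$. As $\bar\mu$ is monotone, the upper limit is at most
$\kappa(v+\varepsilon)/(v-\varepsilon)$. Let $\varepsilon\downarrow0$.

Finally, let $\kappa=0$. If the tail exponent is zero, then \eqref{taillower}
and $J(\infty)=0$ give $s_n=\e^{o(n)}$. Conversely, suppose $s_n=\e^{o(n)}$,
and choose $v>0$ with $J(v)<0$. By \eqref{upper},
$\bar\mu(\e^{vn})\ge s_n-C\e^{nJ(v)}=\e^{o(n)}$, so the tail exponent is zero.
\end{proof}

\subsection{Brownian environments}

\begin{proof}[Proof of Corollary \ref{corD}]
Here $\mathcal Y$ is a single point. Put $\xi^i_t=B^i_t-\Sigma_{ii}t/2$. Given
$B$, the process $(\e^{-\xi^i_t}Z^i_t)_i$ is a time-inhomogeneous affine
process with continuous coefficients; this also constructs $Z$, see \cite{Fil}.
By It\^o's formula, \eqref{model} holds over $[0,t]$ with the map
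$F^{(t)}(q)=u(0)$, where
\begin{equation}\label{ode}
 -u_i'(s)=\sum_ja_{ij}\e^{\xi^i_s-\xi^j_s}u_j(s)
 -\e^{\xi^i_s}\psi_i\bigl(\e^{-\xi^i_s}u_i(s)\bigr),
 \qquad u_i(t)=q_i\e^{\xi^i_t}.
\end{equation}
The maps attached to successive unit intervals are i.i.d.

In reversed time, the upper derivative of $|u|$ is at most
$C|u|-c\min_i\psi_i(c|u|)$, with constants depending on the path of $B$. The
function $1/\min_i\psi_i$ is integrable at infinity, and
$\psi_i(\lambda)/\lambda\to\infty$. Hence $u(0)$ is bounded uniformly in $q$,
which is (A3). The mean matrix is obtained by deleting the terms $\psi_i$ from
\eqref{ode}. It is positive because $(a_{ij})$ is irreducible, which gives
(A1).

The mean matrix depends continuously on the path $\xi$. For a linear path
$\xi_t=t\beta$, it equals $\exp((a_{ij})+\operatorname{diag}\beta)$, and its
logarithmic spectral radius is at least $\max_i(a_{ii}+\beta_i)$. Take
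$\mathbf v\ne0$ in the range of $\Sigma$. The support of $\xi$ contains the
linear paths with $\beta_i=s\mathbf v_i-\Sigma_{ii}/2$, for all $s\in\RR$.
Along this family, the logarithmic spectral radius is continuous and unbounded.
The differences in (A2) thus contain an interval, and (A2) holds.

It remains to pass to real times. Let $P^0_t$ be the killed semigroup, and let
$\kappa>0$. The measure $\nu_\kappa P^0_t$ is an eigenmeasure of $P^0_1$ with
the same eigenvalue as $\nu_\kappa$. By uniqueness, it is a multiple of
$\nu_\kappa$. The multiplier is monotone and multiplicative in $t$, so it
equals $\e^{t\Lambda(\kappa)}$. The QSDs in discrete and continuous time
therefore coincide.

Suppose that laws $\eta_n$ on $\mathbb X$ converge to $\nu_\kappa$, where
$0\le\kappa\le\kappa_*$. Their transforms converge boundedly and locally
uniformly on $(0,\infty)^d$. For $q$ positive or $q=\infty$, the set
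$\{F^{(s)}(q):1\le s\le2\}$ is almost surely relatively compact in
$(0,\infty)^d$. Hence
\[
 \sup_{1\le s\le2}\bigl|H_{\eta_nP^0_s}(q)
 -\e^{s\Lambda(\kappa)}H_{\nu_\kappa}(q)\bigr|\longrightarrow0,
\]
where the value of a transform at $q=\infty$ is the total mass. So the
normalized measures $\eta_nP^0_s$ converge to $\nu_\kappa$, uniformly in
$s\in[1,2]$. This extends Theorem \ref{thmB}(i) and Theorem \ref{thmC} to real
times. Part (ii) of Theorem \ref{thmB} follows from part (i) as before, and
part (iii) already holds along integer times.
\end{proof}

\end{document}
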